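\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fusion categories with few conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Grothendieck rings of fusion categories in characteristic zero that have at most three irreducible representations. Neither a bound on the rank nor a pivotal structure is assumed. For any number of irreducible representations, we bound the Frobenius--Perron dimension of a spherical fusion category in terms of this number and of the ratio of the dimension to its smallest Galois conjugate. In particular, Landau's theorem on finite groups with a given class number extends to all fusion categories of integer dimension.
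\end{abstract}

\maketitle

\section{Introduction}

Ostrik classified the fusion categories of rank $2$ in \cite{O1} and the pivotal fusion categories of rank $3$ in \cite{O2}. After work of Larson \cite{Lar} and others, Dong, Palcoux and Plessis \cite{DPP} found the fifteen Grothendieck rings that occur in rank $4$. These results are modeled on the classification of finite groups with few conjugacy classes, since the rank of $\mathrm{Rep}(G)$ is the class number of $G$.

A smaller invariant is closer to the class number. Let $k(\C)$ be the number of irreducible representations of the Grothendieck ring $K(\C)$. We call it the number of {\em conjugacy classes} of $\C$, cf.\ \cite{Sh}. It equals the class number of $G$ both for $\mathrm{Rep}(G)$ and for the category of $G$-graded vector spaces. For spherical $\C$ it counts the non-isomorphic simple summands of the canonical algebra $I(\be)$ in the Drinfeld center. It is at most the rank, with equality only when $K(\C)$ is commutative. A bound on $k(\C)$ gives no evident bound on the rank, because the irreducible representations may be large.

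Our first result removes the pivotal structure from \cite[Theorem 1.1]{O2} and replaces the rank by the number of conjugacy classes.

\begin{theorem}\label{main}
Let $\C$ be a fusion category over an algebraically closed field of characteristic zero with $k(\C)\le 3$. Then $\C$ admits a spherical structure, and one of the following holds:

{\em (i)} $\C$ has rank at most $3$, so it is trivial or is one of the categories listed in \cite{O1} and \cite[Theorem 1.1]{O2};

{\em (ii)} $\C$ is pointed with underlying group $S_3$;

{\em (iii)} $K(\C)$ is the Haagerup ring, with basis $g^i, g^iX$ $(i\in\BZ/3\BZ)$ and relations
$$g^3=1,\qquad Xg=g^{-1}X,\qquad X^2=1+X+gX+g^2X;$$

{\em (iv)} $K(\C)$ is the Hecke ring with basis $1,X,Y,XY,YX,XYX$ and relations
$$X^2=1+X,\qquad Y^2=1+Y,\qquad XYX=YXY.$$
\end{theorem}

All four cases occur. The ring in (iii) comes from the Haagerup subfactor \cite{AH}, and the ring in (iv) was categorified by He and Liu \cite[Theorem 1.3]{HL}.

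Our second result applies to any number of classes. Put
$$t(\C)=\max_\sigma \frac{\FPdim(\C)}{\sigma(\FPdim(\C))},$$
where $\sigma$ runs over $\Gal(\bar\BQ/\BQ)$. Thus $t(\C)=1$ when $\FPdim(\C)$ is an integer.

\begin{theorem}\label{landau}
Let $\C$ be a spherical fusion category, and let $k=k(\C)$ and $t=t(\C)$. Then
$$\FPdim(\C)^2\le (2kt^2)^{6^{k-1}}.$$
\end{theorem}

\begin{corollary}\label{finite}
For every $k$ there are, up to equivalence, only finitely many fusion categories $\C$ with $k(\C)\le k$ for which $D=\FPdim(\C)$ satisfies one of the following conditions:

{\em (a)} $D\in\BZ$;

{\em (b)} $\C$ is spherical, $D$ has degree $2$, and $\Tr_{\BQ(D)/\BQ}(1/D)\ge 1/2$;

{\em (c)} $\C$ is spherical, $D$ has degree $3$, and $\Tr_{\BQ(D)/\BQ}(1/D)\ge 4/5$.
\end{corollary}

Every spherical category of rank $3$ satisfies one of these conditions, so the Corollary extends the finiteness contained in \cite[Theorem 1.1]{O2} to all $k$. For finite groups, part (a) is Landau's theorem \cite{La}. With the rank in place of $k(\C)$ it is \cite[Proposition 8.38]{ENO}, proved earlier for Hopf algebras in Etingof's appendix to \cite{O1}. These proofs count decompositions of $1$ into unit fractions. In our situation the numerators are the unknown dimensions $n_E$ of the irreducible representations, and that count is infinite. We use instead the fact that every simple object of the center outside $I(\be)$ gives a linear relation among the $n_E$. Unitarity of the $S$-matrix then provides, at each stage, either a new small denominator or a new relation of small height.

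The main step in Theorem \ref{main} is likewise to bound the $n_E$, see Propositions \ref{integer} and \ref{rank}. For irrational dimension we combine a divisibility relation in the center of the sphericalization with an inequality involving the conductor of $\BQ(D)$. Conductor bounds for spherical categories, obtained from the congruence representation of $SL_2(\BZ)$, are due to Schopieray \cite{Sc}. We prove the version that we need, which allows categories with no pivotal structure; such categories exist by \cite{P1,P2}. What remains are categories of ranks $3$ and $6$, and we treat them by short direct arguments. For earlier results on noncommutative rank $6$ see \cite{ABDP} in the integral case, and \cite[Theorem 6.1]{Ar} for a recognition theorem for the unitary Haagerup categories.

In cases (iii) and (iv) we determine only the Grothendieck ring. We were also unable to remove $t$ from Theorem \ref{landau}. Doing so would show that there are finitely many spherical fusion categories of each rank, which as far as we know is open.

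\section{Preliminaries}

Fusion categories in characteristic zero are defined over $\bar\BQ$, so we work over $\BC$. We refer to \cite{EGNO,ENO} for the basic theory. The set of classes of simple objects of $\C$ is denoted by $\O(\C)$. Throughout, $D=\FPdim(\C)$.

\subsection{Formal codegrees}
Let $\Irr(\C)$ be the set of irreducible complex representations of $K(\C)$. For $E\in\Irr(\C)$ let $n_E$ be its dimension, $\chi_E$ its character, and $f_E$ its formal codegree, see \cite[Section 2.3]{O2}. The $f_E$ are totally positive algebraic integers, and the coefficient of $1$ in $x\in K(\C)$ is
\begin{equation}\label{trace}
[x:1]=\sum_{E}\frac{\chi_E(x)}{f_E}.
\end{equation}
In particular $\sum_E n_E/f_E=1$. The Galois group permutes $\Irr(\C)$, and $f_{\sigma E}=\sigma(f_E)$. The formal codegree of the representation $\FPdim$ is $D$.

\subsection{Modular data of the center}\label{center}
Let $\C$ be spherical. Let $F:\Z(\C)\to\C$ be the forgetful functor and $I$ its adjoint, so that $F(I(\be))=\bigoplus_{X\in\O(\C)}X\ot X^*$. We give $K(\Z(\C))\ot\BC$ the Hermitian form, linear in the first argument, in which the simple objects are orthonormal. Let $T$ be the diagonal matrix of twists $\theta_B$, and let $S$ be the $S$-matrix of $\Z(\C)$ divided by $\dim(\C)$, with the conventions of \cite{DLN}.

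The matrix $S$ is symmetric and unitary, and $S_{\be,B}=\dim(B)/\dim(\C)$ is real and nonzero. The formula
$$\psi_B(A)=S_{A,B}/S_{\be,B}$$
defines pairwise distinct characters $\psi_B$ of $K(\Z(\C))$. Their values are algebraic integers, and $|\psi_B(A)|\le\FPdim(A)$.

\begin{theorem}\label{I1}
{\em (\cite[Theorem 2.5, Proposition 2.8, Theorem 2.13]{O2})}
For $E\in\Irr(\C)$ let $A_E$ be the simple object such that $K(\Z(\C))$ acts on $E$ through $\psi_{A_E}$. The objects $A_E$ are pairwise non-isomorphic and have twist $1$. Moreover
$$[I(\be)]=\sum_E n_E[A_E],\qquad S[I(\be)]=[I(\be)],\qquad S_{\be,A_E}=1/f_E .$$
\end{theorem}

We write $\psi_E=\psi_{A_E}$. The coordinate of $S[I(\be)]=[I(\be)]$ at $A_E$ gives
\begin{equation}\label{row}
\sum_{E'\in\Irr(\C)}n_{E'}\psi_E(A_{E'})=n_Ef_E .
\end{equation}

\begin{theorem}\label{cong}
{\em (\cite{NS}, \cite[Theorem II]{DLN})}
Let $N$ be the order of $T$. There is a representation $\pi$ of $SL_2(\BZ/N\BZ)$ over $\BQ(\zeta_N)$ with
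$\pi\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=S$ and
$\pi\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=T$.
For $a\in(\BZ/N\BZ)^\times$ the matrix $G_a=\pi(\diag(a,a^{-1}))$ is a signed permutation matrix, and $\sigma_a(S)=G_aS$, where $\sigma_a(\zeta_N)=\zeta_N^a$.
\end{theorem}

So each Galois automorphism $\sigma$ defines a permutation $\hat\sigma$ of $\O(\Z(\C))$ with $\sigma(S_{A,B})=\pm S_{\hat\sigma A,B}$, the sign being independent of $B$. Since $S$ is symmetric, $\sigma\circ\psi_B=\psi_{\hat\sigma B}$, and hence $\hat\sigma A_E=A_{\sigma E}$. Taking $B=\be$ shows that the sign for $A_E$ is positive:
\begin{equation}\label{sign}
\sigma(S_{A_E,B})=S_{A_{\sigma E},B}.
\end{equation}
Let $\Phi=A_{\FPdim}$. Then $\psi_\Phi=\FPdim$ and $S_{\be,\Phi}=1/D$, so
\begin{equation}\label{FP}
S_{B,\Phi}=\frac{\FPdim(B)}{D},\qquad \FPdim(\hat\sigma\be)=\frac{D}{\sigma(D)} .
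\end{equation}

\subsection{Sphericalization}\label{sph}
Now let $\C$ be any fusion category and let $\tilde\C$ be its sphericalization, see \cite[Remark 3.1]{ENO} and \cite[Section 5.1]{O2}. It is a spherical $\BZ/2\BZ$-equivariantization of $\C$. The sign representation gives an invertible object $\eps\in\Z(\tilde\C)$ of order $2$ and dimension $-1$. Its braiding with itself is the identity, so $\theta_\eps=-1$.

Each $X\in\O(\C)$ has exactly two simple lifts, $\tilde X$ and $\eps\tilde X$, and $\dim(\C)=\sum_X\dim(\tilde X)^2$. The set $\Irr(\C)$ consists of those $E\in\Irr(\tilde\C)$ on which $\eps$ acts by $1$. The formal codegree of such an $E$ for $\tilde\C$ is $2f_E$, where $f_E$ is its formal codegree for $\C$.

\begin{lemma}\label{rowtilde}
Equation \eqref{row} holds for every fusion category $\C$ and every $E\in\Irr(\C)$, if the objects $A_{E'}$ are taken in $\Z(\tilde\C)$.
\end{lemma}

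\begin{proof}
Write $v=[I(\be)]\in K(\Z(\tilde\C))$ as $v_++v_-$, where $v_+=\sum_{E\in\Irr(\C)}n_E[A_E]$. We have
\begin{equation}\label{epsS}
S_{\eps A,B}=\psi_B(\eps)S_{A,B}.
\end{equation}
Hence $S(v_+-v_-)=\eps Sv=\eps v$, and $Sv_+=\frac12(v+\eps v)$. By adjunction,
$$\langle \eps v,v\rangle=\sum_{Y\in\O(\tilde\C)}\dim\mathrm{Hom}(\eps Y,Y)=0,$$
so $A_E$ does not occur in $\eps v$. Thus the coordinate of $Sv_+$ at $A_E$ is $n_E/2$. Now divide by $S_{\be,A_E}=1/(2f_E)$.
\end{proof}

\subsection{The conductor inequality}

\begin{lemma}\label{gauss}
Let $\pi$ be a unitary representation of $SL_2(\BZ/N\BZ)$, and define $S,T,G_a$ as in Theorem \ref{cong}. Let $\chi$ be a primitive Dirichlet character modulo a divisor $q>1$ of $N$. Suppose that the vectors $u,u'$ are fixed by $T^e$ for some $e$ prime to $q$, and that $G_au'=\chi(a)u'$ for all $a$. Then
$$|\langle Su',u\rangle|\le q^{-1/2}\|u\|\,\|u'\|.$$
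\end{lemma}

\begin{proof}
Write $N=N_1N_2$, where $N_1$ has the same prime divisors as $q$ and $N_2$ is prime to $q$. Then $SL_2(\BZ/N\BZ)$ is a direct product of two factors, and accordingly $S=S_1S_2$ and $T=T_1T_2$. Here $T_1$ is a power of $T^e$. Restricting $\pi$ to the first factor and replacing $u'$ by $S_2u'$, we may assume that $N=N_1$ and $e=1$.

For a unimodular column $x\in(\BZ/N\BZ)^2$ put $u_x=\pi(g)u$ and $u'_x=\pi(g)u'$, where $g$ has first column $x$. These vectors do not depend on $g$, and $u'_{ax}=\chi(a)u'_x$. If $d=\det(x,y)$ is invertible, let $g$ have columns $x$ and $d^{-1}y$. Then $u'_y=\chi(d)\pi(g)Su'$, so
$$\langle u'_y,u_x\rangle=\chi(d)\langle Su',u\rangle .$$

Choose a set $P$ of columns representing the points of $\mathbb P^1(\BZ/q\BZ)$. Consider the matrix $\Gamma_{x,y}=\bar\chi(\det(x,y))$, $x,y\in P$, where $\chi$ is zero on non-units. We claim that each row has exactly $q$ nonzero entries and that distinct rows are orthogonal. To check this we may assume that $x=(1,0)$. The nonzero entries of its row are then at the points $y=(j,1)$, $j\in\BZ/q\BZ$. Another point has the form $(\alpha,\beta)$ with $\beta\not\equiv0\pmod q$. The scalar product of the two rows is $\sum_j\chi(\alpha-\beta j)$, which vanishes because $\chi$ is primitive.

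So $\Gamma$ has operator norm $\sqrt q$, and
$$q|P|\,|\langle Su',u\rangle|=\Big|\sum_{x,y\in P}\Gamma_{x,y}\langle u'_y,u_x\rangle\Big|\le\sqrt q\,|P|\,\|u\|\,\|u'\| . $$
\end{proof}

\begin{proposition}\label{conductor}
{\em (cf.\ \cite[Section 5]{Sc})}
Let $\C$ be a fusion category, and let $\chi$ be a nontrivial character of the abelian group $\Gal(\BQ(D)/\BQ)$, of conductor $q$. Put
$$\lambda_\chi=\sum_{\sigma\in\Gal(\BQ(D)/\BQ)}\frac{\chi(\sigma)}{\sigma(D)} .$$
Then $|\lambda_\chi|^2\le 2/q$. If $q$ is odd or $\C$ is spherical, then $|\lambda_\chi|^2\le 1/q$.
\end{proposition}

\begin{proof}
We work in $\Z(\tilde\C)$. We have $\psi_\be(\eps)=\psi_\eps(\eps)=-1$ and $\psi_\Phi(\eps)=1$, so \eqref{epsS} gives
\begin{equation}\label{four}
S_{\be,\Phi}=S_{\eps,\Phi}=-S_{\be,\eps\Phi}=-S_{\eps,\eps\Phi}=\frac1{2D}.
\end{equation}
In particular $D\in\BQ(\zeta_N)$, so $q$ divides $N$. The double braiding of $\eps$ and $\Phi$ is $\psi_\Phi(\eps)/\dim(\eps)=-1$, whence $\theta_{\eps\Phi}=-\theta_\eps\theta_\Phi=1$.

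Put $y=[\Phi]-[\eps\Phi]$. If $q$ is even, put $x=[\be]$ and $\kappa=1$. If $q$ is odd, put $x=[\be]+[\eps]$ and $\kappa=2$. In both cases $x$ and $y$ are fixed by $T^\kappa$, and
$$\langle G_aSy,x\rangle=\kappa/\sigma_a(D),\qquad \|x\|^2\|y\|^2=2\kappa .$$
Let $Q$ and $Q'$ be the averages over $a\in(\BZ/N\BZ)^\times$ of $\chi(a)G_a$ and of $\chi(a)G_a^{-1}$. They are orthogonal projections that preserve the fixed space of $T^\kappa$, and they satisfy $QS=SQ'$ and $G_aQ'=\chi(a)Q'$. With $m=[\BQ(D):\BQ]$ we get
$$\langle SQ'y,Qx\rangle=\langle QSy,x\rangle=\kappa\lambda_\chi/m .$$

If $\langle G_ax,x\rangle\ne0$, then $\hat\sigma_a$ sends one of $\be,\eps$ to one of $\be,\eps$, so $\sigma_a(D)=D$ by \eqref{four}. This happens for a proportion at most $1/m$ of all $a$. Hence $\|Qx\|^2=\langle Qx,x\rangle\le\|x\|^2/m$. In the same way $\|Q'y\|^2\le\|y\|^2/m$. Lemma \ref{gauss} now gives $\kappa^2|\lambda_\chi|^2\le2\kappa/q$.

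If $\C$ is spherical, run the same argument in $\Z(\C)$ with $x=[\be]$ and $y=[\Phi]$.
\end{proof}

\section{A bound for the dimension}

In this section we prove Theorem \ref{landau} and Corollary \ref{finite}. Let $\C$ be spherical, $k=k(\C)$ and $t=t(\C)$.

\subsection{Notation}
We index the coordinates of the Euclidean lattice $\BZ^k$ by $\Irr(\C)$, and put $n=(n_E)\in\BZ^k$. For $B\in\O(\Z(\C))$ and $z\in\BC^k$ set
$$p_B=S_{\be,B}^2,\qquad \xi_B=(\psi_B(A_E))_{E},\qquad z(B)=\sum_Ez_E\psi_B(A_E).$$
Let $z_0$ be the coordinate of $z$ at the representation $E$ with $A_E=\be$. Since $S$ is unitary,
\begin{equation}\label{moments}
\sum_Bp_Bz(B)=z_0,\qquad \sum_Bp_B|z(B)|^2=\|z\|^2,\qquad \sum_Bp_B\|\xi_B\|^2=k .
\end{equation}
Call $B$ {\em external} if it is not a summand of $I(\be)$. By Theorem \ref{I1},
\begin{equation}\label{relations}
p_{A_E}=f_E^{-2},\qquad p_{A_E}\,n(A_E)=n_E/f_E,\qquad n(B)=0\ \text{ for external } B .
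\end{equation}
We have $\sigma(p_B)=p_{\hat\sigma B}$ and $\sigma(\xi_B)=\xi_{\hat\sigma B}$. Also $\sigma(p_B)=|\psi_B(\hat\sigma\be)|^2p_B$, so \eqref{FP} gives
\begin{equation}\label{spread}
p_{\hat\sigma B}\le t^2p_B .
\end{equation}

\subsection{Two lemmas on lattices}
For a sublattice $\Lambda\subset\BZ^k$ let $\vol(\Lambda)$ be its covolume in its real span. The following are standard facts on heights of subspaces, cf.\ \cite{Schm}.

\begin{lemma}\label{short}
The space $\Lambda\ot\BQ$ is spanned by vectors of $\Lambda$ of length at most $\vol(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\omega\in\bigwedge^r\BZ^k$ be the exterior product of a basis of $\Lambda$, so $\|\omega\|=\vol(\Lambda)$. The contractions of $\omega$ with the coordinate $(r-1)$-forms lie in $\Lambda$ and span $\Lambda\ot\BQ$. The nonzero coordinates of each contraction are, up to sign, distinct coordinates of $\omega$.
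\end{proof}

\begin{lemma}\label{height}
Let $\Omega\subset\O(\Z(\C))$ be a Galois orbit on which the average of $\|\xi_B\|^2$ is at most $h^2$. Let
$$\Lambda'=\{z\in\Lambda: z(B)=0\text{ for all }B\in\Omega\},$$
and let $s$ be the rank of $\Lambda/\Lambda'$. Then $\vol(\Lambda')\le h^s\vol(\Lambda)$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_s\in\Lambda$ project to a basis of the free group $\Lambda/\Lambda'$. The common kernel in $\Lambda\ot\BQ(\zeta_N)$ of the forms $z\mapsto z(B)$, $B\in\Omega$, is Galois stable, so it is spanned by $\Lambda'$. Hence there are $B_1,\dots,B_s\in\Omega$ such that the algebraic integer $\Delta=\det(z_i(B_j))$ is nonzero.

Projecting the $z_i$ to the orthogonal complement of $\Lambda'$ does not change $z_i(B)$ for $B\in\Omega$. The projections span a parallelepiped of volume $\vol(\Lambda)/\vol(\Lambda')$. By Hadamard's inequality,
$$|\sigma(\Delta)|\le\frac{\vol(\Lambda)}{\vol(\Lambda')}\prod_{j=1}^s\|\xi_{\hat\sigma B_j}\| .$$
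Take the geometric mean over $\sigma\in\Gal(\BQ(\zeta_N)/\BQ)$. On the left we get at least $1$, and each factor of the product contributes at most $h$.
\end{proof}

\subsection{Proof of Theorem \ref{landau}}
Consider pairs $(J,\Lambda)$, where $J\subset\Irr(\C)$ is Galois stable and $\Lambda\subset\BZ^k$ is a sublattice containing $n$. Put
$$H(J,\Lambda)=\vol(\Lambda)\prod_{E\in J}f_E^2,\qquad h(J,\Lambda)=\sqrt{2k}\;t\,H(J,\Lambda)>1 .$$

\begin{proposition}\label{step}
Assume that $J\ne\Irr(\C)$, and let $h=h(J,\Lambda)$. Then at least one of the following holds:

{\em (1)} there is a Galois orbit in $\Irr(\C)\setminus J$ all of whose formal codegrees are at most $h$;

{\em (2)} there is a sublattice $\Lambda'\subset\Lambda$ of corank $s\ge1$ with $n\in\Lambda'$ and $\vol(\Lambda')\le h^s\vol(\Lambda)$.
\end{proposition}

\begin{proof}
Let $H=H(J,\Lambda)$. Consider the linear form
$$\delta(z)=z_0-\sum_{E\in J}\frac{z(A_E)}{f_E^2}=\sum_{B\notin\{A_E:\,E\in J\}}p_Bz(B);$$
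the two expressions agree by \eqref{moments}. For $z\in\BZ^k$ the number $\delta(z)\prod_{E\in J}f_E^2$ is a Galois invariant algebraic integer, so it lies in $\BZ$. By \eqref{relations},
$$\delta(n)=\sum_{E\notin J}n_E/f_E>0 .$$
Thus $\delta$ does not vanish on $\Lambda$. By Lemma \ref{short} there is $z\in\Lambda$ with $\delta(z)\ne0$ and $\|z\|\le\vol(\Lambda)$. It follows that $|\delta(z)|\ge\|z\|/H$.

Let $\mathcal B$ be the set of external $B$ with $z(B)\ne0$. It is Galois stable. The Cauchy--Schwarz inequality and \eqref{moments} give
$$\frac1{H^2}\le\frac{|\delta(z)|^2}{\|z\|^2}\le\sum_{E\notin J}\frac1{f_E^2}+\sum_{B\in\mathcal B}p_B .$$
One of the two sums is at least $1/(2H^2)$. If it is the first, then $f_E^2\le2kH^2$ for some $E\notin J$. By \eqref{spread} all conjugates of $f_E$ are at most $h$, and (1) holds.

If it is the second, then by the last identity in \eqref{moments} there is a Galois orbit $\Omega\subset\mathcal B$ with
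$$\sum_{B\in\Omega}p_B\|\xi_B\|^2\le2kH^2\sum_{B\in\Omega}p_B .$$
By \eqref{spread} the unweighted average of $\|\xi_B\|^2$ on $\Omega$ is at most $2kt^2H^2=h^2$. Let $\Lambda'$ be as in Lemma \ref{height}. It contains $n$ by \eqref{relations}, and it contains no nonzero multiple of $z$. So (2) holds.
\end{proof}

Start with $(J,\Lambda)=(\emptyset,\BZ^k)$, for which $h=\sqrt{2k}\,t$, and apply Proposition \ref{step} repeatedly. In case (1) add the orbit to $J$. If the orbit has $s$ elements, the new value of $h$ is at most $h^{1+2s}\le h^{3^s}$. In case (2) replace $\Lambda$ by $\Lambda'$. The new value of $h$ is then at most $h^{1+s}\le h^{2^s}$.

Since $n\in\Lambda$, the coranks in case (2) add up to at most $k-1$. So at some step the representation $\FPdim$ is added to $J$. Just before this step $|J|\le k-1$, and therefore
$$D\le h\le(\sqrt{2k}\,t)^{3^{k-1}2^{k-1}} .$$
This proves Theorem \ref{landau}. \qed

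\subsection{Proof of Corollary \ref{finite}}
There are finitely many based rings of bounded Frobenius--Perron dimension, and each has finitely many categorifications \cite[Theorem 2.28]{ENO}. So it is enough to bound $t$. In case (a) we have $t=1$, and $\C$ is spherical by \cite[Propositions 8.23 and 8.24]{ENO}.

In the other cases let $w=\Tr(1/D)$ and apply Proposition \ref{conductor}. A real quadratic field has conductor at least $5$. So in case (b) we have $w\frac{t-1}{t+1}\le1/\sqrt5$, which gives $t<18$. A cyclic cubic field has conductor at least $7$. So in case (c) Fourier inversion gives $|3/\sigma(D)-w|\le2/\sqrt7$ for all $\sigma$, and $t<36$. \qed

\section{Categorifiable based rings with three irreducible representations}

If $K(\C)$ is commutative, its rank is $k(\C)$. This section treats the other rings.

\begin{theorem}\label{noncomm}
Let $\C$ be a fusion category with $k(\C)\le3$ and $K(\C)$ noncommutative. Then $\C$ is as in {\em (ii)}, {\em (iii)} or {\em (iv)} of Theorem \ref{main}.
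\end{theorem}

This follows from Propositions \ref{integer} and \ref{rank} and Lemmas \ref{three} and \ref{fourcase}. We keep the hypotheses of Theorem \ref{noncomm} throughout the section.

\subsection{Integer dimension}

\begin{proposition}\label{integer}
If $D\in\BZ$, then $\C$ is pointed with underlying group $S_3$.
\end{proposition}

\begin{proof}
By \cite[Propositions 8.23, 8.24 and 8.27]{ENO}, $\C$ has a spherical structure with $\dim=\FPdim$, and all summands of the objects $X\ot X^*$ have integer dimension. We work in $\Z(\C)$. The dimension $D/f_E$ of $A_E$ is then an integer dividing $D$. Also $n_E=[F(A_E):\be]\le\dim(A_E)$.

If $I(\be)=\be\oplus aA$, then $\dim(A)$ divides $1+a\dim(A)$. So $a=\dim(A)=1$, and $K(\C)$ is commutative. Hence $I(\be)=\be\oplus aA\oplus bB$ with $(a,b)\ne(1,1)$. The dimensions $\alpha,\beta$ of $A,B$ divide $D=1+a\alpha+b\beta$, so they are coprime. They are not both $1$, so $\alpha\ne\beta$ and $A,B$ are self-dual. Equation \eqref{row} reads
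\begin{equation}\label{rowA}
1+a\psi_A(A)+b\psi_A(B)=aD/\alpha,
\end{equation}
and there is a similar equation for $B$.

We use Burnside's argument, as in \cite[Section 7]{ENO2}. The number $\eta=\psi_A(B)/\beta=\psi_B(A)/\alpha$ is an algebraic integer because $\alpha$ and $\beta$ are coprime. All its conjugates have absolute value at most $1$. So $\eta=0$ or $|\eta|=1$. If $\eta=0$, then \eqref{rowA} shows that $1/a$ is an algebraic integer. Thus $a=1$, and likewise $b=1$, a contradiction. So $|\eta|=1$. Since
$$\alpha\beta\eta=\sum_C[A\ot B:C]\,\theta_C\dim(C),$$
all simple summands of $A\ot B$ have the same twist.

The object $I(\be)$ is an algebra which is simple as a module over itself, see \cite[Lemma 3.5]{DMNO}. So the left ideal generated by $aA$ contains the unit, and the product of $aA$ and $bB$ is nonzero. Hence $A\ot B$ has a summand in common with $I(\be)$. It follows that $A\ot B$ has twist $1$, so $A$ and $B$ centralize each other.

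The common summand is not $\be$, and by symmetry we may assume that it is $B$. Then $A$ is a summand of $B\ot B^*$, so $A$ centralizes itself. Thus $\psi_A(A)=\alpha$ and $\psi_A(B)=\beta$, and \eqref{rowA} gives $a=\alpha$. In other words, $F(A)$ is a multiple of $\be$.

Suppose that $F(B)$ is not a multiple of $\be$, that is, $b<\beta$. Every simple summand of $A\ot A$ is sent by $F$ to a multiple of $\be$. It therefore occurs in $I(\be)$ and is $\be$ or $A$. So $\alpha$ divides $\alpha^2-1$, and $a=\alpha=1$. Now $\beta$ divides $2+b\beta$, whence $b<\beta\le2$. This contradicts $(a,b)\ne(1,1)$.

So $F(I(\be))$ is a multiple of $\be$, and $\C$ is pointed. The only nonabelian finite group with three conjugacy classes is $S_3$.
\end{proof}

\subsection{Irrational dimension: bounding the rank}
Now let $D$ be irrational. The Galois conjugates of $\FPdim$ are one-dimensional representations. Hence $\Irr(\C)$ consists of $\FPdim$, one conjugate of it, and a Galois invariant representation $E$ of dimension $n\ge2$. The rank of $\C$ is $r=n^2+2$. The characters $\chi_E$ and $\psi_E$ take integer values, and $\gamma=f_E$ is an integer. The numbers $d_X=\FPdim(X)$ lie in the real quadratic field $L=\BQ(D)$. We denote conjugation in $L$ by a prime; thus $d_X\ge|d_X'|$.

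Put
$$w=\frac1D+\frac1{D'}=1-\frac n\gamma,\qquad t=\frac D{D'}>1,\qquad M=t+2+\frac1t .$$
By \eqref{FP} for $\tilde\C$, the number $t$ is an algebraic integer, and $t'=1/t$. So $M$ is an integer and $L=\BQ(\sqrt{M(M-4)})$. We have $d_X^2+d_X'^2\ge2$, with equality only for $d_X=1$. Hence
\begin{equation}\label{Mlow}
M/w=D+D'>2r .
\end{equation}
Let $q$ be the discriminant of $L$. Put $q^*=q$ if $q$ is odd and $q^*=q/2$ if $q$ is even. Proposition \ref{conductor} says that
\begin{equation}\label{Mup}
w^2\left(1-\frac4M\right)=\left(\frac1{D'}-\frac1D\right)^2\le\frac1{q^*} .
\end{equation}
Here $q^*=4$ for $L=\BQ(\sqrt2)$, and $q^*\ge5$ for all other $L$.

\begin{lemma}\label{alpha}
There is a positive integer $\alpha$ such that $n$ divides $2\alpha$ and $n\alpha<\gamma$.
\end{lemma}

\begin{proof}
We work in $\Z(\tilde\C)$. Let $\Phi'$ correspond to the conjugate of $\FPdim$, and put $\alpha=\psi_E(\Phi)\in\BZ$. By \eqref{FP},
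$$\frac{\alpha}{2\gamma}=S_{\Phi,A_E}=\frac{\FPdim(A_E)}{2D},$$
so $\alpha>0$. By \eqref{sign} also $\psi_E(\Phi')=\alpha$. Lemma \ref{rowtilde}, applied to $E$ and to $\FPdim$, gives
$$2\alpha+n\psi_E(A_E)=n\gamma,\qquad \FPdim(\Phi)+\FPdim(\Phi')+\frac{n\alpha}\gamma D=D .$$
The two assertions follow.
\end{proof}

\begin{proposition}\label{rank}
We have $n=2$, so $\C$ has rank $6$. Moreover $\gamma=3$ or $\gamma=4$.
\end{proposition}

\begin{proof}
Assume that $n\ge3$. By Lemma \ref{alpha}, either $\alpha\ge3$, or $\alpha=2$ and $n=4$. If $\alpha\ge3$, then $w>2/3$ and $r\ge11$, so $M\ge15$ by \eqref{Mlow}. The left side of \eqref{Mup} then exceeds $\frac49\cdot\frac{11}{15}>\frac14$, which is impossible.

If $\alpha=2$ and $n=4$, then $\gamma\ge9$, $w\ge5/9$ and $r=18$, so $M\ge21$. Now \eqref{Mup} forces $L=\BQ(\sqrt2)$ and $M=21$. But $21\cdot17$ is not twice a square.

So $n=2$ and $\gamma\ge3$. Assume that $\gamma\ge5$. Then $w\ge3/5$, and $M\ge8$ by \eqref{Mlow}.

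{\em Case $M=8$.} Here \eqref{Mlow} gives $w<2/3$, so $\gamma=5$. Then $D+D'=40/3$ is not an integer.

{\em Case $M=9$, $\gamma=5$.} Here $L=\BQ(\sqrt5)$ and $D+D'=15$, so $d_X^2+d_X'^2\le5$ for all $X$. This leaves only $d_X=1$ and $d_X=\varphi:=\frac{1+\sqrt5}2$, which contribute $2$ and $3$ to $D+D'$. Hence $D=3+3\varphi^2$. This gives $w=1/3$ rather than $3/5$.

{\em The remaining cases.} The left side of \eqref{Mup} exceeds $\frac9{25}\cdot\frac59=\frac15$. So $L=\BQ(\sqrt2)$, and \eqref{Mup} gives $9\le M\le13$. For these $M$ the number $M(M-4)$ is $45$, $60$, $77$, $96$ or $117$, and none of them is twice a square.
\end{proof}

\subsection{Small cases}
Consider the positive definite form $(x,y)=\gamma\Tr_{L/\BQ}(xy/D)$ on the rational plane $L$. For simple $X,Y$, equation \eqref{trace} gives
$$(d_X,d_Y)=\gamma\delta_{X,Y}-\chi_E(XY^*)\in\BZ .$$
Orthogonality of the two linear characters says that $\sum_Xd_Xd_X'=0$. It follows that
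\begin{equation}\label{frame}
(1,1)=\gamma-2,\qquad\sum_X(d_X,d_X)=2\gamma,\qquad\sum_X(x,d_X)(y,d_X)=\gamma(x,y).
\end{equation}
Two dimensions of length $1$ are equal or orthogonal, because they are positive numbers with an integer scalar product.

\begin{lemma}\label{three}
If $\gamma=3$, then $K(\C)$ is the Haagerup ring.
\end{lemma}

\begin{proof}
By \eqref{frame} all six dimensions have length $1$, and taking $x=y=1$ shows that exactly three of them equal $1$. The other three are orthogonal to $1$, so they equal the same irrational number $d$. From $3+3dd'=0$ we get $d^2=1+md$ with $m$ a positive integer. So for each non-invertible simple $Y$ the object $Y\ot Y^*$ has only one invertible summand. Hence the group $\{1,g,g^2\}$ acts simply transitively on these three objects, on either side.

One of the three, say $X$, is self-dual. As $K(\C)$ is generated by $g$ and $X$ and is not commutative, $Xg=g^{-1}X$. Conjugation by $g$ fixes $X^2$ and permutes the objects $g^iX$ cyclically. So
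$$X^2=1+j(X+gX+g^2X),\qquad m=3j .$$
We find $t=d^2$ and $M=9j^2+4$, and \eqref{Mup} becomes $q^*\le9+4/j^2$. If $j\ge2$, then $q$ is $5$, $8$ or $12$. Since $L=\BQ(\sqrt{9j^2+4})$, the number $9j^2+4$ is then $5$, $2$ or $3$ times a square. This is impossible modulo $3$, so $j=1$.
\end{proof}

\begin{lemma}\label{fourcase}
If $\gamma=4$, then $K(\C)$ is the ring in Theorem \ref{main} {\em (iv)}.
\end{lemma}

\begin{proof}
By \eqref{frame}, two of the six dimensions, including $d_\be$, have squared length $2$, and four have length $1$. Suppose that these four equal the same number $d$. Then \eqref{frame} with $x=y=d$ shows that the other two are orthogonal to $d$, so both equal $1$. This gives $2+4dd'=0$, which is impossible as $dd'\in\BZ$.

So the dimensions of length $1$ take two values $x<y$, which form an orthonormal basis of $L$. The other two dimensions belong to $\{y-x,y+x\}$, and $1=y-x$ since $y+x>1$. By \eqref{frame} the six dimensions are
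$$1,\quad x,\quad x,\quad x+1,\quad x+1,\quad 2x+1 .$$
Put $a=-xx'\in\BZ$. The equation $\sum_Xd_Xd_X'=0$ gives $x+x'=2a-1$, so $a\ge1$. The order $\BZ[x]$ has odd discriminant $4a^2+1$, so $q^*=q\ge5$. For $z=2x+1$ we have $z^2=4az+1$, $D=2(1+z^2)$ and $M=16a^2+4$. Now \eqref{Mup} gives $a^2/(4a^2+1)\le1/5$. Hence $a=1$, and the dimensions are $1,\varphi,\varphi,\varphi^2,\varphi^2,\varphi^3$.

Let $X,Y$ be the objects of dimension $\varphi$. An object of dimension $\varphi^2$ is either simple or the sum of $\be$ and one of $X,Y$. Looking at $XX^*$, we see that one of $X,Y$ is self-dual, and hence both are. Then $XY$ and $YX$ do not contain $\be$, so they are simple. By Frobenius reciprocity, $X^2=1+X$ and $Y^2=1+Y$.

If $XY=YX$, then $1,X,Y,XY$ span a fusion subcategory of dimension $5\varphi^2$. This number does not divide $D=4\sqrt5\,\varphi^3$, contrary to \cite[Proposition 8.15]{ENO}. So $XY\ne YX$, and
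$$\dim\mathrm{End}(XYX)=\dim\mathrm{Hom}(Y+XY,\;Y+YX)=1 .$$
Thus $XYX$ is the simple object of dimension $\varphi^3$. By symmetry so is $YXY$.
\end{proof}

\section{Spherical structures}

If $\dim(\C)$ is Galois conjugate to $D$, then a Galois conjugate of $\C$ is pseudo-unitary, so $\C$ has a spherical structure by \cite[Proposition 8.23]{ENO}. We verify this condition by computing the dimensions of lifts to $\tilde\C$.

\subsection{Rank three}

\begin{proposition}\label{sph3}
A fusion category of rank $3$ has a spherical structure.
\end{proposition}

\begin{proof}
Let $x^3-bx^2+cx-c$ be the polynomial whose roots are the formal codegrees. If it is reducible, the result is contained in \cite[Theorem 5.1]{O2} and \cite[Proposition 8.24]{ENO}. Otherwise $\BQ(D)$ is a cyclic cubic field, whose conductor is odd and at least $7$. For a nontrivial character $\chi$ of its Galois group, Proposition \ref{conductor} gives
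$$1-\frac{2b}c=\sum_E\frac1{f_E^2}=\frac{1+2|\lambda_\chi|^2}3\le\frac37 .$$
So $c<4b$. The possible Grothendieck rings with $c-4b\le4$ are listed in \cite[Proposition 3.8]{O2}, where no pivotal structure is assumed. The only one with an irreducible polynomial is
$$X^2=1+X+Y,\qquad Y^2=1+X,\qquad XY=X+Y .$$

Choose lifts with $\tilde Y\tilde Y^*=1+\tilde X$. Then $\tilde X\tilde Y$ contains $\tilde Y$. After replacing $\tilde Y$ by $\eps\tilde Y$ if necessary, $\tilde X\tilde Y=\tilde X+\tilde Y$. The dimensions $x,y$ of the lifts therefore satisfy $x=y^2-1$ and $y^3-y^2-2y+1=0$. So do the Frobenius--Perron dimensions, and the cubic is irreducible. Hence $\dim(\C)$ is conjugate to $D$.
\end{proof}

\subsection{Rank six}

\begin{proposition}\label{sph6}
If $K(\C)$ is as in {\em (iii)} or {\em (iv)} of Theorem \ref{main}, then $\C$ has a spherical structure.
\end{proposition}

\begin{proof}
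In case (iii), lift $g$ to an invertible object $\tilde g$ of order $3$. It has dimension $1$. We have $\tilde X\tilde g=\eps^j\tilde g^{-1}\tilde X$ for some $j$, and $\tilde g^3=1$ forces $\eps^j=1$. So conjugation by $\tilde g$ fixes $\tilde X\tilde X^*$ and permutes the objects $\tilde g^i\tilde X$ cyclically. Hence
$$\tilde X\tilde X^*=1+\eps^l(\tilde X+\tilde g\tilde X+\tilde g^2\tilde X)$$
for some $l$, and $x=\dim(\tilde X)$ satisfies $x^2=1\pm3x$. It follows that $\dim(\C)=3+3x^2$ is $D$ or $D'$.

In case (iv), the dimensions $x,y$ of $\tilde X,\tilde Y$ satisfy $x^2=1\pm x$ and $y^2=1\pm y$, so $x^2$ and $y^2$ lie in $\{\varphi^2,\varphi^{-2}\}$. The objects $\tilde X\tilde Y\tilde X$ and $\tilde Y\tilde X\tilde Y$ lift the same simple object, so $x^2=y^2$. Hence $\dim(\C)=1+2x^2+2x^4+x^6$ is $D$ or $D'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $K(\C)$ is commutative, then $\C$ has rank at most $3$. The categories of rank $2$ are classified in \cite{O1}, and they are spherical. Those of rank $3$ are spherical by Proposition \ref{sph3}, so \cite[Theorem 1.1]{O2} applies to them. If $K(\C)$ is not commutative, apply Theorem \ref{noncomm}. Pointed categories are spherical, and the other two cases are covered by Proposition \ref{sph6}. \qed

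\end{document}
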